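\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\e}{{\rm e}}

\title[A short proof of mass concentration]
{A short proof of mass concentration\\ in a diffusive aggregation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the equation $u_t-\eps\Delta u+\nabla\cdot(u\nabla K\ast u)=0$ with a
pointy attractive kernel, Biler, Boritchev, Karch and Lauren\c{c}ot proved
that radial solutions concentrate mass in balls with radius of order $\eps$.
We derive their theorem from one test function and one linear differential
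inequality, in all dimensions at once and with no a priori estimate other
than conservation of mass. The argument also applies to solutions without
symmetry.
\end{abstract}

\maketitle

\section{Introduction and motivations}\label{sec:int}

In the aggregation-diffusion equation
\[
u_t-\eps\Delta u+\nabla\cdot(u\nabla K\ast u)=0,\qquad x\in\R^N,\ t>0,
\]
a density $u$ is spread by diffusion and gathered by the attraction which it
generates through the kernel $K$. Models of chemotaxis are a standard source
of such equations, see \cite{HP09}. If $K$ has a conical tip, like $-|x|$ or
$\e^{-|x|}$, solutions are global for $\eps>0$ \cite{KS11} but may blow up
for $\eps=0$ \cite{BKL09}. Biler, Boritchev, Karch and Lauren\c{c}ot
\cite[Theorem~2.3]{BBKL21} showed what remains of the blowup for small
$\eps>0$: on average over a fixed time interval, a ball with radius of order
$\eps$ holds an amount of mass bounded below independently of $\eps$. The
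purpose of this note is to give a simpler proof of that theorem.

The proof in \cite{BBKL21} has three stages. A truncated first moment gives a
lower bound of order $1/\eps$ for the time integral of a singular quantity,
namely $u(0,t)$ if $N=1$ and a local integral of $u/|x|$ if $N\ge2$. Next,
energy estimates and Gagliardo--Nirenberg inequalities give upper bounds,
sharp in $\eps$, in $L^p$ and, for $N=1$, in $H^1$. Finally, two
interpolation arguments, one for $N=1$ and one for $N\ge 2$, turn these facts
into a lower bound for mass. The Sobolev estimates in \cite{BBKL22} take the
resulting theorem as an input. Its recent extension to kernels with other
power singularities, due to Karch, Krawczyk and Lanar \cite{KKL26}, again
works with a truncated moment independent of $\eps$ and with upper bounds for
norms of solutions.

Here we put the scale $\eps$ into the test function, which is
\[
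w(x)=\Big(1-\frac2\Lambda\sqrt{|x|^2+\eps^2}\Big)_+^2 .
\]
The singular quantity is then replaced by the integral of $u$ against
$\eps/\sqrt{|x|^2+\eps^2}$. This function is at most $1$ and is small for
$|x|\gg\eps$, so its integral already measures the mass we are looking for.
Thus the second and third stages disappear, together with the distinction
between dimensions. The first stage also becomes shorter: the gradient of $w$
contains a cutoff, and we split the density with that same cutoff instead of
decomposing $\R^N\times\R^N$.

Several ingredients are borrowed. The symmetrization and the case $\eps=0$ of
formula \eqref{geom} come from Biler, Karch and Lauren\c{c}ot
\cite[Section~3]{BKL09}, who also use evenness in place of radial symmetry.
The closing step with an integrating factor follows \cite[Section~3]{BBKL21}.
Local moments with the related weight $(1-|x|^2)_+^2$ were used for the
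Keller--Segel system by Biler, Cie\'slak, Karch and Zienkiewicz
\cite{BCKZ17}, and $\sqrt{|x|^2+\eps^2}$ is a familiar smoothing of $|x|$.
Our contribution is the observation that smoothing at the scale of the
diffusivity makes the moment inequality sufficient by itself.

\section{Main results}\label{sec:mr}

Let $N\ge1$ and $\eps>0$. We study the problem
\begin{equation}\label{CP}
u_t-\eps\Delta u+\nabla\cdot(u\nabla K\ast u)=0
\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where
\begin{equation}\label{data}
0\le u_0\in L^1(\R^N),\qquad M\equiv\int_{\R^N}u_0\dx>0 .
\end{equation}
The kernel is $K(x)=k(|x|)$ with $k\in\mathcal C^1(0,\infty)$, and we assume
that, for some fixed $\Lambda>0$,
\begin{equation}\label{kernel}
L\equiv\|k'\|_\infty<\infty,\qquad
\kappa\equiv-\sup_{0<s<\Lambda}k'(s)>0 .
\end{equation}

\begin{rem}\label{rem:sol}
By a \emph{solution} we mean a nonnegative
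$u\in\mathcal C([0,\infty);L^1(\R^N))$ of constant mass $M$ which satisfies
\eqref{CP} in the sense of distributions. This includes the global regular
solutions with $u_0\in L^1\cap L^\infty$ considered in \cite{BBKL21}. The
equation will be used only in the form
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int_{\R^N}wu\dx
=\int_{\R^N}\big(\eps\Delta w+\nabla w\cdot(\nabla K\ast u)\big)\,u\dx
\end{equation}
for compactly supported $w\in\mathcal C^1(\R^N)$ with Lipschitz gradient. The
time-integrated identity extends from smooth $w$ to this class by
mollification and dominated convergence, and the right-hand side of
\eqref{weak} is continuous in $t$.
\end{rem}

\begin{thm}[Concentration at the origin]\label{conc}
Assume \eqref{data}, \eqref{kernel} and
\begin{equation}\label{mu}
\mu_\Lambda\equiv\int_{\R^N}\min\{|x|,\Lambda\}\,u_0(x)\dx
<\frac{\kappa M}{4(\kappa+2L)}\,\Lambda .
\end{equation}
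There are positive numbers $\eps_*,T_*,C_*,\lambda$, given by \eqref{const}
and depending only on $N,M,L,\kappa,\Lambda,\mu_\Lambda$, such that for every
$\eps\in(0,\eps_*)$, each solution of \eqref{CP} which is radial, or merely
even in $x$, satisfies
\begin{equation}\label{concen}
\int_0^{T_*}\int_{B_{\lambda\eps}}u(x,t)\dx\dt\ge C_* .
\end{equation}
\end{thm}

As in \cite{BBKL21}, lower bounds for Lebesgue norms follow.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{conc}, for each $p\in[1,\infty]$,
\[
\int_0^{T_*}\|u(t)\|_{L^p(B_{\lambda\eps})}\dt
\ge C_*|B_\lambda|^{-(1-1/p)}\,\eps^{-N(1-1/p)} .
\]
\end{cor}

\begin{rem}
Theorem~\ref{conc} contains \cite[Theorem~2.3]{BBKL21}. Condition \eqref{mu},
including its constant, and conclusion \eqref{concen} are those of that
paper, where $\kappa$ is denoted by $\kappa_\Lambda$. We do not need its
further assumptions that $u_0$ is bounded, that $k'<0$ beyond $\Lambda$, and
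that $k''\in L^1(0,\infty)$ when $N=1$.
\end{rem}

Symmetry can be dropped if the ball is allowed to move. This supplement is
not used in the proof of Theorem~\ref{conc}.

\begin{thm}[Concentration without symmetry]\label{nonrad}
Assume \eqref{data}, \eqref{kernel} and \eqref{mu}. With the same constants,
each solution of \eqref{CP} with $\eps\in(0,\eps_*)$ satisfies
\[
\int_0^{T_*}\sup_{a\in\R^N}\int_{a+B_{\lambda\eps}}u(x,t)\dx\dt\ge C_* .
\]
\end{thm}

\begin{rem}
By the H\"older inequality, Theorem~\ref{nonrad} gives the bound of
Corollary~\ref{cor} for the norm of $L^p(\R^N)$. The lack of such lower
bounds in the absence of symmetry is noted in \cite[Section~3]{BBKL22}. For
$K(x)=-|x|$, every $u_0$ as in \eqref{data} satisfies \eqref{mu} with a large
$\Lambda$, because $\kappa=L=1$ and $\mu_\Lambda/\Lambda\to0$ as
$\Lambda\to\infty$.
\end{rem}

\subsection*{Notation}
The open ball of radius $r$ about the origin is $B_r$, its volume is $|B_r|$,
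and $s_+=\max\{s,0\}$. Integrals without limits are over $\R^N$. We put
\[
M_*=\frac{2LM}{\kappa+2L},\qquad \omega=\frac{4LM}{\Lambda},\qquad
A=\frac12+\frac{N}{LM}.
\]

\section{Concentration of solutions}\label{sec:cos}

Define
\[
\rho(x)=\sqrt{|x|^2+\eps^2},\qquad g=\Big(1-\frac{2\rho}{\Lambda}\Big)_+,
\qquad w=g^2 .
\]
Then $0\le w\le g\le1$, the function $g$ vanishes outside $B_{\Lambda/2}$,
and $w$ is admissible in \eqref{weak}. The following lemma bounds the
right-hand side of \eqref{weak} at a fixed time.

\begin{lem}\label{lem}
Assume \eqref{kernel}. Let $0\le v\in L^1(\R^N)$ have mass $M$ and satisfy
\begin{equation}\label{centre}
\int\frac x\rho\,gv\dx=0,
\end{equation}
as is the case when $v$ is even. Then
\[
\int\big(\eps\Delta w+\nabla w\cdot(\nabla K\ast v)\big)\,v\dx
\ge\omega\Big(\int wv\dx-M_*-A\int\frac\eps\rho\,v\dx\Big).
\]
\end{lem}

\begin{proof}
Set $f=gv$, $G=\int f\dx$ and $q=\int(\eps/\rho)f\dx$. Since $g$ is radially
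nonincreasing, we have almost everywhere
\[
\frac\Lambda4\nabla w=-g\,\frac x\rho,\qquad
\frac\Lambda4\Delta w
=-\nabla g\cdot\frac x\rho-g\Big(\frac N\rho-\frac{|x|^2}{\rho^3}\Big)
\ge-\frac{Ng}{\rho}.
\]
In the convolution, write $v=f+(v-f)$. The second part is nonnegative and has
mass $M-G$, so $|\nabla K\ast(v-f)|\le L(M-G)$. Denoting by $J$ the left-hand
side in the lemma and using $|x|\le\rho$, we get
\begin{equation}\label{split}
\frac\Lambda4J\ge-Nq-LG(M-G)+S,\qquad
S\equiv-\int f\,\frac x\rho\cdot(\nabla K\ast f)\dx .
\end{equation}
Exchanging the two variables of integration gives
\[
S=\frac12\iint\big(-k'(|x-y|)\big)\,\Phi(x,y)f(x)f(y)\dx\dy,
\]
where, for $x\neq y$,
\begin{equation}\label{geom}
\begin{split}
\Phi(x,y)&\equiv\frac{x-y}{|x-y|}\cdot
\Big(\frac x{\rho(x)}-\frac y{\rho(y)}\Big)\\
&=\frac{\rho(x)+\rho(y)}{|x-y|}\,
\Big(1-\frac{x\cdot y+\eps^2}{\rho(x)\rho(y)}\Big).
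\end{split}
\end{equation}
To check the equality, expand and use $|x|^2=\rho(x)^2-\eps^2$. In the last
line, the first factor is at least $1$. The second is nonnegative, by the
Cauchy--Schwarz inequality for the vectors $(x,\eps)$ and $(y,\eps)$.
Moreover, $-k'(|x-y|)\ge\kappa$ for distinct $x,y\in B_{\Lambda/2}$. Hence
\[
S\ge\frac\kappa2\iint\Big(1-\frac{x\cdot y+\eps^2}{\rho(x)\rho(y)}\Big)
f(x)f(y)\dx\dy=\frac\kappa2\,(G^2-q^2),
\]
because the term with $x\cdot y$ vanishes by \eqref{centre}. We insert this
into \eqref{split}, and use $\kappa q\le LM$ and the identity
\[
\frac\kappa2G^2-LG(M-G)=LM(G-M_*)+\frac{\kappa+2L}2\,(G-M_*)^2 .
\]
The result is $J\ge\omega(G-M_*-Aq)$. Since $G\ge\int wv\dx$ and
$q\le\int(\eps/\rho)v\dx$, the lemma follows.
\end{proof}

\section{Proofs of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
Condition \eqref{mu} says exactly that
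\[
\eta\equiv\frac{M-M_*}{4}-\frac{\mu_\Lambda}{\Lambda}>0 .
\]
Clearly $\eta<M$. We choose
\begin{equation}\label{const}
\eps_*=\frac{\eta\Lambda}{4M},\qquad \lambda=\frac{AM}{\eta},\qquad
T_*=\frac1\omega\log\frac M\eta,\qquad C_*=\frac{\eta}{\omega A},
\end{equation}
and set
\[
m(t)=\int_{B_{\lambda\eps}}u(x,t)\dx,\qquad
Y(t)=\int w(x)u(x,t)\dx-M_*-\eta\le M .
\]
From $(1-s)_+^2\ge1-2s$ and $\rho\le|x|+\eps$ we obtain
\[
1-w\le\min\Big\{\frac{4\rho}\Lambda,1\Big\}
\le\frac4\Lambda\big(\min\{|x|,\Lambda\}+\eps\big).
\]
Thus, for $\eps<\eps_*$,
\[
Y(0)\ge M-\frac{4\mu_\Lambda}{\Lambda}-\frac{4\eps M}{\Lambda}-M_*-\eta
\ge2\eta .
\]
Next, $\eps/\rho\le1$ everywhere and $\eps/\rho\le1/\lambda$ outside
$B_{\lambda\eps}$, so that $A\int(\eps/\rho)u\dx\le Am+\eta$. By \eqref{weak}
and Lemma~\ref{lem} with $v=u(t)$,
\begin{equation}\label{ode}
Y'\ge\omega\,(Y-Am).
\end{equation}
Multiplying by $\e^{-\omega t}$ and integrating, we conclude that
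\begin{equation}\label{end}
\int_0^{T_*}m\dt\ge\int_0^{T_*}\e^{-\omega t}m\dt
\ge\frac{Y(0)-\e^{-\omega T_*}Y(T_*)}{\omega A}
\ge\frac{2\eta-\eta}{\omega A}=C_*,
\end{equation}
which is \eqref{concen}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Insert the H\"older inequality
\[
m(t)\le|B_{\lambda\eps}|^{1-1/p}\|u(t)\|_{L^p(B_{\lambda\eps})}
\]
into \eqref{concen}.
\end{proof}

Symmetry entered only through \eqref{centre}. That condition also holds when
the weight is centred where its moment is largest, so the classical rule for
differentiating a maximum gives the last result.

\begin{proof}[Proof of Theorem~\ref{nonrad}]
Let $I(a,t)=\int w(x-a)u(x,t)\dx$. As a function of $a$, it is nonnegative,
of class $\mathcal C^1$, and tends to zero at infinity, so it attains its
maximum. This time we set
\[
m(t)=\sup_{a}\int_{a+B_{\lambda\eps}}u(x,t)\dx,\qquad
Y(t)=\max_aI(a,t)-M_*-\eta .
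\]
Then $m$ is continuous, $Y\le M$, and $Y(0)\ge2\eta$ as before. By
\eqref{weak}, $\partial_tI$ is bounded uniformly in $(a,t)$, so $Y$ is
Lipschitz continuous.

Let $Y$ be differentiable at $t>0$, and let $a$ maximize $I(\cdot,t)$. The
function $s\mapsto Y(s)-I(a,s)$ has a minimum at $s=t$, whence
$Y'(t)=\partial_tI(a,t)$. Moreover, the equality $\nabla_aI(a,t)=0$ is
condition \eqref{centre} for $v=u(\cdot+a,t)$. Since the equation is
invariant under translations, \eqref{weak} and Lemma~\ref{lem} give
\eqref{ode} at time $t$. Thus \eqref{ode} holds almost everywhere, and
\eqref{end} follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBKL21}
P.~Biler, A.~Boritchev, G.~Karch, and Ph.~Lauren\c{c}ot,
\emph{Concentration phenomena in a diffusive aggregation model},
J. Differential Equations 271 (2021), 1092--1108.
Statement numbers refer to arXiv:2001.06218.

\bibitem{BBKL22}
P.~Biler, A.~Boritchev, G.~Karch, and Ph.~Lauren\c{c}ot,
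\emph{Sharp Sobolev estimates for concentration of solutions to an
aggregation--diffusion equation},
J. Dynam. Differential Equations 34 (2022); arXiv:2009.12173.

\bibitem{BCKZ17}
P.~Biler, T.~Cie\'slak, G.~Karch, and J.~Zienkiewicz,
\emph{Local criteria for blowup in two-dimensional chemotaxis models},
Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1410.7807.

\bibitem{BKL09}
P.~Biler, G.~Karch, and Ph.~Lauren\c{c}ot,
\emph{Blowup of solutions to a diffusive aggregation model},
Nonlinearity 22 (2009), 1559--1568.

\bibitem{HP09}
T.~Hillen and K.~J.~Painter,
\emph{A user's guide to PDE models for chemotaxis},
J. Math. Biol. 58 (2009), 183--217.

\bibitem{KKL26}
G.~Karch, K.~Krawczyk, and A.~Lanar,
\emph{Concentration of mass of solutions to aggregation--diffusion equations},
preprint (2026), arXiv:2607.03060.

\bibitem{KS11}
G.~Karch and K.~Suzuki,
\emph{Blow-up versus global existence of solutions to aggregation equations},
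Appl. Math. (Warsaw) 38 (2011), 243--258.

\end{thebibliography}

\end{document}
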